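# UNIVERSAL ADMISSIBILITY IN UTILITY MAXIMIZATION PROBLEMS: AN IMPOSSIBILITY THEOREM

Claude

*Autonomous unpublished manuscript*

When utility is finite on the whole real line, the classes of strategies known to contain the optimizer depend on the investor. We ask whether one class could serve all investors, and settle the question for every continuous price process with an equivalent local martingale measure. Such a class exists if and only if price moves and unhedgeable news cannot alternate indefinitely. In the usual diffusion models, this means that the market is complete. When the condition fails, no convex cone of payoffs containing the bounded gains gives even the exponential investors an optimum each. The same condition characterizes the markets in which the martingale property of a gains process does not depend on the martingale measure. For two investors with common beliefs, we prove that the sum of their optimal strategies can be a sure arbitrage if and only if their Orlicz spaces are not nested. Under the $\Delta_2$ condition, they can share a class in every market if and only if their Orlicz spaces coincide.

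**1. Introduction.** This paper is about the choice of the set $\mathcal A$ in the problem

$$\sup_{X\in\mathcal A}E_P[u(X_T)]. \tag{1}$$

The setting is as follows:

- $T<\infty$, and $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},P_0)$ satisfies the usual conditions, with $\mathcal F_0$ trivial and $\mathcal F=\mathcal F_T$;
- $S$ is a continuous $\mathbb R^d$-valued semimartingale whose set $\mathbb M$ of equivalent local martingale measures is not empty (the filtration need not be continuous);
- $\mathcal A$ is a subset of the space $\mathcal X$ of all stochastic integrals $H\cdot S$, which we call *strategies*;
- $\mathcal X^b$ is the set of bounded strategies, and $\mathcal X^1$ the set of those bounded below by a constant;
- an expectation is $-\infty$ when the negative part is not integrable.

The initial wealth is absorbed into $u$. Put $\Phi(y)=\sup_x\{u(x)-xy\}$. An *investor* is a pair $(u,P)$, with beliefs $P\sim P_0$, satisfying two standard assumptions.

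(A1) $u:\mathbb R\to\mathbb R$ is strictly concave and continuously differentiable, $u'(-\infty)=\infty$, $u'(\infty)=0$, and $u$ has reasonable asymptotic elasticity. That is, after adding a constant to make $u(\infty)>0$,

$$\liminf_{x\to-\infty}\frac{xu'(x)}{u(x)}>1>\limsup_{x\to\infty}\frac{xu'(x)}{u(x)}.$$

(A2) Some $Q\in\mathbb M$ has finite $\Phi$-entropy, that is, $E_P[\Phi(dQ/dP)]<\infty$.

The investor is *exponential* if $u(x)=-e^{-x}$. Then (A2) says that the relative entropy $H(Q|P)$ is finite for some $Q\in\mathbb M$. We write $U(u,P)$ for the value of (1) with $\mathcal A=\mathcal X^1$.

Doubling strategies rule out the choice $\mathcal A=\mathcal X$ [11]. What replaces it depends on the domain of the utility function.

1. On a half-line, $\mathcal X^1$ serves all investors [15].
2. On the real line, $\mathcal X^1$ typically misses the optimizer. Larger classes have been defined through martingale measures of finite entropy [8, 16, 18, 20] or through approximation in utility [2, 3, 19]. All of them depend on $(u,P)$.

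Biagini and Frittelli [5] unified the two cases by controlling losses in an Orlicz space $L^{\widehat u}(P)$. Their definition is the same for everyone, but the resulting set is not. This is unusual in economics, where a budget set is determined by prices and not by tastes or beliefs. We determine when the dependence can be removed.

The following requirement on a class is the one formulated in [3], Section 1.3.

DEFINITION 1. A convex set $\mathcal A$ with $\mathcal X^1\subseteq\mathcal A\subseteq\mathcal X$ *fits* the investor $(u,P)$ if the supremum in (1) is attained and equals $U(u,P)$.

Stopping times take values in $[0,T]\cup\{\infty\}$, and processes and the filtration are constant after $T$.

DEFINITION 2. The market is *persistently incomplete* if there are $Q_*\in\mathbb M$, a finite-dimensional $Q_*$-martingale $N$ with $[N,S]=0$, and stopping times $0=\sigma_0\le\sigma_1\le\cdots$ such that, for every $k$:

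- $P_0(\sigma_{k+1}<\infty\mid\mathcal F_{\sigma_k})>0$ on $\{\sigma_k<\infty\}$;
- on $\{\sigma_{k+1}<\infty\}$, neither $S$ nor $N$ is constant on $[\sigma_k,\sigma_{k+1}]$.

Thus, one more round of price moves and unhedgeable news is always possible. Nothing is required of its size or likelihood.

THEOREM 3. *The following are equivalent:*

(i) *some convex cone of strategies fits every investor;*

(ii) *there is a convex cone $\mathcal C\subseteq L^0$, containing $X_T$ for all $X\in\mathcal X^b$, on which the expected utility of every exponential investor attains its maximum;*

(iii) *a strategy $X$ that is a martingale under one measure in $\mathbb M$ is a martingale under every $Q\in\mathbb M$ with $X_T\in L^1(Q)$;*

(iv) *a strategy in $\mathcal X^1$ that is a martingale under one measure in $\mathbb M$ is a martingale under all of them;*

(v) *the market is not persistently incomplete.*

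Condition (ii) asks very little. The payoffs in $\mathcal C$ need not be stochastic integrals, and the optimal values need not be the classical ones. Its failure therefore does not rest on Definition 1.

COROLLARY 4. *Suppose that the filtration is quasi-left-continuous and that, almost surely, $S$ is constant on no interval. Then* (i)–(iv) *hold if and only if the market is complete, that is, $\mathbb M$ is a singleton.*

In particular, no universal class exists in any nondegenerate incomplete stochastic volatility model.

Our second theorem keeps the beliefs fixed. Let $\widehat u(x)=u(0)-u(-|x|)$ be the Young function of [5]. For two utilities $u_1,u_2$, let $L_l$ be the Orlicz space of $\widehat u_l$ over $[0,1]$. Then $L_1\subseteq L_2$ if and only if $\widehat u_2(x)\le\widehat u_1(Kx)$ for some $K$ and all large $x$, in which case the inclusion holds over every probability space [17]. The *Brownian market* is the one in which the filtration is generated by a planar $P_0$-Brownian motion $(B^1,B^2)$ and $S=B^1$. We denote by $\widehat X^l$ the optimal strategy of $(u_l,P)$, recalled in Theorem 18.

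THEOREM 5. *Let $u_1,u_2$ satisfy* (A1). *In any market, and for any $P$ such that $(u_1,P)$ and $(u_2,P)$ are investors:*

(a) *if $L_1=L_2$, one convex cone fits both investors;*

(b) *if $L_1\subseteq L_2$ or $L_2\subseteq L_1$, then $\widehat X^1$ and $\widehat X^2$ are supermartingales under a common $Q\in\mathbb M$, so their sum is not an arbitrage.*

*In each of the next two cases, there is a $P$ in the Brownian market such that $(u_1,P)$ and $(u_2,P)$ are investors and no class fits both. More precisely:*

(c) *if neither of $L_1,L_2$ contains the other, $P$ can be chosen so that*

$$\widehat X^1_T+\widehat X^2_T=1\quad a.s.;$$

(d) *if $L_1\not\subseteq L_2$ and $\widehat u_2$ satisfies $\Delta_2$, $P$ can be chosen so that $E_P[u_2(\varepsilon\widehat X^1_T)]>U(u_2,P)$ for some $\varepsilon\in(0,1)$.*

Among utilities with $\Delta_2$, the Orlicz space is therefore exactly the information on preferences that a notion of admissibility must use. We do not settle (d) without $\Delta_2$, nor do we give an analogue of Theorem 3 for prices with jumps.

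Section 2 contains preliminaries and proves Theorem 5(a), (b). Sections 3 and 4 prove Theorem 3. Section 5 constructs the markets of Theorem 5(c), (d). Section 6 discusses earlier work, and Section 7 gives a positive result for fixed beliefs. The main quoted theorems are stated in the Appendix.

**2. Preliminaries.** We write $X^*=\sup_t|X_t|$, and $X^\tau$ for $X$ stopped at $\tau$.

2.1. *The class associated with an Orlicz space.* Put $\varphi(x)=u'(-x)$, so that $\widehat u(x)\le x\varphi(x)$ for $x\ge0$. By (A1), there are $p>1$ and $c,x_0>0$ with

$$x\varphi(x)\ge p\,\widehat u(x)\quad\text{and}\quad\varphi(x)\ge cx^{p-1}\qquad\text{for }x\ge x_0. \tag{2}$$

Fix an investor, let $L=L^{\widehat u}(P)$, and take $\widehat X,\widehat Q,y$ from Theorem 18. The Fenchel inequality gives $L\subseteq L^1(\widehat Q)$. It also shows that, whenever $E_P[u(X_T)]>-\infty$,

$$X_T^-\in L^1(\widehat Q)\quad\text{and}\quad E_P[u(X_T)]\le U(u,P)+yE_{\widehat Q}[X_T]. \tag{3}$$

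Let $\mathbb M(L)=\{Q\in\mathbb M\mid L\subseteq L^1(Q)\}$, and let $\mathcal A(L)$ be the cone of strategies that are supermartingales under all $Q\in\mathbb M(L)$. The next lemma recasts the supermartingale property of [20].

LEMMA 6. *The cone $\mathcal A(L)$ fits $(u,P)$ and contains $\widehat X$. Every class that fits $(u,P)$ contains a strategy with terminal value $\widehat X_T$.*

PROOF. Let $Q\in\mathbb M(L)$. By Köthe duality, $z=dQ/dP$ belongs to $L^{\widehat\Phi}(P)$, where $\widehat\Phi$ is the conjugate of $\widehat u$. By (A1), $\widehat\Phi$ satisfies $\Delta_2$. Put $\widehat z=d\widehat Q/dP$ and $w=(z+\widehat z)/2$. Then $\Phi(w)\le\Phi(\widehat z/2)$ where $w\le u'(0)$, and $\Phi(w)=u(0)+\widehat\Phi(w)$ elsewhere.

Hence, $(Q+\widehat Q)/2$ has finite $\Phi$-entropy, and $\widehat X$ is a supermartingale under it. Since $\widehat X$ is a $\widehat Q$-martingale, it is a $Q$-supermartingale. So $\widehat X\in\mathcal A(L)$, and (3) shows that $\mathcal A(L)$ fits.

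Now let $X$ be a maximizer in any fitting class, and let $Y^n\in\mathcal X^1$ be a maximizing sequence. The class is convex, so

$$E_P\big[u\big(\tfrac12(X_T+Y^n_T)\big)-\tfrac12u(X_T)-\tfrac12u(Y_T^n)\big]\to0 .$$

By strict concavity, $Y^n_T\to X_T$ in probability. The same argument in $\mathcal A(L)$ gives $Y^n_T\to\widehat X_T$. □

Theorem 5(a) follows at once. For (b), if $L_2\subseteq L_1$, then $\mathbb M(L^{\widehat u_1}(P))\subseteq\mathbb M(L^{\widehat u_2}(P))$, and any measure in the smaller set will do.

2.2. *Pasting.* A probability $Q\sim P_0$ belongs to $\mathbb M$ if and only if $E_Q[X_T]=0$ for all $X\in\mathcal X^b$. Consequently, $\mathbb M$ is stable under the following operation. Take a stopping time $\tau$, countably many disjoint events $B_j\in\mathcal F_\tau$, and $Q,Q_j\in\mathbb M$. Keep $Q$ on $\mathcal F_\tau$ and off $\bigcup_jB_j$, and use $Q_j(\cdot\mid\mathcal F_\tau)$ on $B_j$. We call this *pasting at $\tau$*.

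**3. Markets with a universal class.** Let $\mathcal A_*$ be the cone of finite sums $X^1+\cdots+X^m$, where each $X^j\in\mathcal X$ is a supermartingale under some $Q^j\in\mathbb M$. It contains $\mathcal X^1$, and its definition involves neither utilities nor beliefs.

PROPOSITION 7. *Suppose that the market is not persistently incomplete. If $X\in\mathcal A_*$, $Q\in\mathbb M$ and $X_T^-\in L^1(Q)$, then $X$ is a $Q$-supermartingale.*

PROOF. Write $X=\sum_jX^j$ as above, and let $Z=(Z^1,\ldots,Z^m)$ be the density processes of the $Q^j$ with respect to $Q$. Then $Z$ is a $Q$-martingale with $[Z,S]=0$.

Suppose that $E_Q[X_T]>0$. Choose a constant $K$ with $E_Q[X_T\wedge K]>0$, and put $M_t=E_Q[X_T\wedge K\mid\mathcal F_t]$ and $D=M-X$. Then $D$ is càdlàg, $D_0>0$ and $D_T\le0$.

Let $\sigma$ be a stopping time with $D_\sigma>0$ on $\{\sigma<\infty\}$, and let $Y$ be either $S$ or $Z$. On $\{\sigma<\infty\}$, set $\beta=\inf\{t>\sigma\mid Y_t\ne Y_\sigma\}\wedge T$. We claim that

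$$Q(D_\beta>0\mid\mathcal F_\sigma)>0\qquad\text{on }\{\sigma<\infty\}. \tag{4}$$

Otherwise, $X_\beta\ge M_\beta$ on a nonnull event $B\in\mathcal F_\sigma$ contained in $\{\sigma<\infty\}$. Shrinking $B$, we may assume that $|X_\sigma|\le c$ and $Z^j_\sigma\ge1/c$ on $B$, for all $j$. For $n>c$, let $\tau_n=\inf\{t\ge\sigma\mid|X_t|\ge n\}$ and $\Gamma_n=B\cap\{\tau_n<\beta\}$. Then $\Gamma_n\downarrow\varnothing$ and

$$E_Q[X_\sigma;B]=E_Q[X_{\tau_n\wedge\beta};B]\ge E_Q[M_\beta;B\setminus\Gamma_n]-\sum_jE_Q[(X^j_{\tau_n})^-;\Gamma_n].$$

If $Y=S$, then $X$ is constant on $[\sigma,\beta]$, so $\Gamma_n$ is empty. If $Y=Z$, then $Z^j_{\tau_n}=Z^j_\sigma$ on $\Gamma_n$, so

$$E_Q[(X^j_{\tau_n})^-;\Gamma_n]\le cE_{Q^j}[(X^j_{\tau_n})^-;\Gamma_n]\le cE_{Q^j}[(X^j_T)^-;\Gamma_n]\to0.$$

In both cases, $E_Q[X_\sigma;B]\ge E_Q[M_\beta;B]=E_Q[M_\sigma;B]$. This contradicts $D_\sigma>0$ and proves (4).

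By right continuity, $\{D_\beta>0\}$ is covered by the events $\Lambda_j=\{\beta+1/j<T,\ D_{\beta+1/j}>0\}$. On $\{\sigma<\infty\}$, let $J$ be the first $j$ with $Q(\Lambda_j\mid\mathcal F_\sigma)>0$. Put $\sigma'=\beta+1/J$ on $\Lambda_J$, and $\sigma'=\infty$ elsewhere. Then $Q(\sigma'<\infty\mid\mathcal F_\sigma)>0$ on $\{\sigma<\infty\}$. On $\{\sigma'<\infty\}$, we have $D_{\sigma'}>0$, and $Y$ is not constant on $[\sigma,\sigma']$.

Start from $\sigma=0$ and repeat this step with $Y=S$ and $Y=Z$ in turn. Taking every second stopping time gives a sequence as in Definition 2, which is excluded. Hence, $E_Q[X_T]\le0$.

Apply this conclusion to $1_B(X-X^t)\in\mathcal A_*$, where $B\in\mathcal F_t$ and $X_t$ is bounded on $B$. We obtain $X_t\ge E_Q[X_T\mid\mathcal F_t]$. Thus, $X$ is a local martingale bounded below by a martingale, and so is a supermartingale. □

Under (v), Proposition 7 and (3) show that $\mathcal A_*$ does not raise any investor's value. It contains every optimal strategy, by Theorem 18. This proves (v) ⇒ (i). Applying the proposition to $\pm X$ proves (v) ⇒ (iii).

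REMARK 8. The same class covers utilities on a half-line. Under (v), any $X\in\mathcal A_*$ with $X_T\ge a$ satisfies $X\ge a$. For such utilities, problem (1) over $\mathcal A_*$ is therefore the problem solved in [15].

**4. Persistently incomplete markets.** The obstruction is a sequence of strategies whose losses have very light tails under one martingale measure, and which approaches an arbitrage under another.

PROPOSITION 9. *If the market is persistently incomplete, there are $Q^\circ,Q^\bullet\in\mathbb M$, a nonnull event $F$, strategies $X^n\le1_F$ and constants $c_n>0$ such that*

$$E_{Q^\circ}\big[\exp\exp\big(c_n(X^n)^*\big)\big]<\infty,\qquad E_{Q^\bullet}[1_F-X^n_T]\le3\cdot4^{-n}. \tag{5}$$

We first show that (5) rules out (ii), and then prove the proposition.

4.1. *Exponential investors.* We use the entropy inequality

$$E_Q[h]\le H(Q|P)+\ln E_P[e^h],\qquad h\ge0. \tag{6}$$

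Let $\mathcal C\subseteq L^0$ be a convex cone containing $X_T$ for all $X\in\mathcal X^b$.

LEMMA 10. *Suppose that $f\in\mathcal C$ minimizes $E_P[e^{-f}]$, and let $Q$ be the probability with $dQ\propto e^{-f}dP$. Then $Q\in\mathbb M$, $f\in L^1(Q)$ and $H(Q|P)<\infty$. Moreover, for $g\in\mathcal C$:*

(a) *if $E_Q[e^{-tg}]<\infty$ for some $t>0$, then $g\in L^1(Q)$ and $E_Q[g]\le0$;*

(b) *if $E_P[e^{-g}]<\infty$, then $g\in L^1(Q)$ and $E_Q[g]\le E_Q[f]$.*

PROOF. Suppose that $f+th\in\mathcal C$ and $E_Q[e^{-th}]<\infty$ for small $t>0$. Optimality gives $E_Q[e^{-th}]\ge1$. Since $(1-e^{-th})/t\uparrow h$ as $t\downarrow0$, we get $h\in L^1(Q)$ and $E_Q[h]\le0$.

Taking $h=-f$ gives $f\in L^1(Q)$, and hence $H(Q|P)<\infty$. Taking $h=g$ and $h=g-f$ gives (a) and (b). Finally, (a) applied to $\pm X_T$, for $X\in\mathcal X^b$, shows that $Q\in\mathbb M$. □

PROPOSITION 11. *If the conclusion of Proposition 9 holds, some exponential investor has no optimum in $\mathcal C$.*

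PROOF. Suppose that every exponential investor has one.

*Step* 1. Apply Lemma 10 to the beliefs $Q^\circ$, and call the resulting measure $R$. Since $H(R|Q^\circ)<\infty$, (5) and (6) give $E_R[\exp(c_n(X^n)^*)]<\infty$.

*Step* 2. We show that $X^n_T\in\mathcal C$. Put $X=c_nX^n$. By Step 1, $X$ is an $R$-martingale, and it is bounded above. Define beliefs by $dP\propto e^{X_T}dR$. Then $H(R|P)<\infty$, so there is an optimum $g\in\mathcal C$ for $P$.

With $\tau_j=\inf\{t\mid|X_t|\ge j\}$, we have $X_{\tau_j}\in\mathcal C$. By dominated convergence,

$$E_R[e^{X_T-g}]\le\lim_jE_R[e^{X_T-X_{\tau_j}}]=1.$$

As $E_R[e^{-X_T}]<\infty$, the Cauchy–Schwarz inequality gives $E_R[e^{-g/2}]<\infty$. So $E_R[g]\le0$, by Lemma 10(a) for the investor of Step 1. Jensen's inequality now yields

$$1\ge E_R[e^{X_T-g}]\ge e^{-E_R[g]}\ge1.$$

Equality forces $g=X_T$. Since $\mathcal C$ is a cone, $X_T^n\in\mathcal C$.

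*Step* 3. Let $W=\sum_n2^n(1_F-X^n_T)$. This variable is nonnegative and $Q^\bullet$-integrable. Define new beliefs by $dP\propto e^{-W}dQ^\bullet$. Then $H(Q^\bullet|P)<\infty$ and $E_P[e^W]<\infty$.

Let $f,Q$ be as in Lemma 10 for this $P$. By (6), $W\in L^1(Q)$. The payoff $2^nX^n_T\in\mathcal C$ dominates $2^n1_F-W$, so Lemma 10(b) gives

$$2^nQ(F)\le E_Q[f]+E_Q[W]\qquad\text{for all }n.$$

This is impossible, since $Q(F)>0$. □

4.2. *A doubling strategy.* Fix $Q_*,N,(\sigma_k)$ as in Definition 2. Put $E_k=\{\sigma_k<\infty\}$ and $\mathcal G_k=\mathcal F_{\sigma_k}$.

LEMMA 12. *For each $k\ge1$, there is an event $C_{k+1}\in\mathcal G_{k+1}$, contained in $E_{k+1}$, such that:*

(a) $0<Q(C_{k+1}\mid\mathcal G_k)\le1/2$ *on $E_k$, for every $Q\in\mathbb M$;*

(b) *for every $\varepsilon\in(0,1)$, some $Q\in\mathbb M$ satisfies $Q(C_{k+1}\mid\mathcal G_k)\le\varepsilon$.*

PROOF. Consider the countably many processes $1\pm j(S^i-(S^i)^{\sigma_k})$, $j\in\mathbb N$, stopped at $\sigma_{k+1}$ or on reaching $\{0,2\}$. The events that they end at $2$ cover $E_{k+1}$. Each has conditional probability at most $1/2$ given $\mathcal G_k$, under every $Q\in\mathbb M$.

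Next, consider the countably many $Q_*$-martingales

$$K=\pm j\big((N^i)^{(q\vee\sigma_k)\wedge\sigma_{k+1}}-(N^i)^{\sigma_k}\big),\qquad j\in\mathbb N,\ q\in\mathbb Q_+.$$

By right continuity, the events $\{K_T\ge1\}\in\mathcal G_{k+1}$ also cover $E_{k+1}$. For each such $K$, the process $V=\varepsilon+(1-\varepsilon)(1-K)^+$ is a submartingale of class (D). It is at least $\varepsilon$, and it equals $1$ up to $\sigma_k$. By the Meyer–Itô formula, $[V,S]=0$.

Theorem 20 gives a positive local martingale $Z\le V$, equal to $1$ up to $\sigma_k$, with $[Z,S]=0$. Being dominated by $V$, it is a martingale. Hence, $dQ=Z_T\,dQ_*$ defines a measure in $\mathbb M$. Since $Z_T\le\varepsilon$ on $\{K_T\ge1\}$, we have $Q(K_T\ge1\mid\mathcal G_k)\le\varepsilon$.

Intersecting the two covers, we write $E_{k+1}=\bigcup_jC^j$, where each $C^j$ satisfies (b) and the upper bound in (a). Let $B_j\in\mathcal G_k$ be the event that $j$ is the first index with $P_0(C^j\mid\mathcal G_k)>0$. These events partition $E_k$. The event $C_{k+1}=\bigcup_j(B_j\cap C^j)$ satisfies (a), and it satisfies (b) by pasting at $\sigma_k$. □

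LEMMA 13. *Let $\tau\le\sigma_1$ be a stopping time and $\varepsilon\in(0,1)$. Let $B\in\mathcal F_\tau$ satisfy $P_0(E_1\mid\mathcal F_\tau)>0$ on $B$. Then there is a strategy $Y\le1$ vanishing on $[0,\tau]$ and off $B$, and there are $Q^\circ,Q^\bullet\in\mathbb M$ agreeing with $Q_*$ on $\mathcal F_\tau$ and off $B$, such that*

$$E_{Q^\circ}[\exp\exp Y^*]<\infty,\qquad E_{Q^\bullet}[1_B-Y_T]\le\varepsilon.$$

PROOF. In this proof, put $\sigma_0=\tau$, $\mathcal G_0=\mathcal F_\tau$ and $C_1=E_1$. For $k\ge0$, let $\varepsilon_k=2^{-k-2}\varepsilon$ and

$$\pi_k=\operatorname*{ess\,sup}_{Q\in\mathbb M}Q(C_{k+1}\mid\mathcal G_k).$$

By pasting, there is $Q_k\in\mathbb M$ with $Q_k(C_{k+1}\mid\mathcal G_k)\ge(1-\varepsilon_k)\pi_k$.

Use Theorem 19 to superhedge $1_{C_{k+1}}$ from the capital $\pi_k$ at $\sigma_k$, and stop when the wealth reaches $1$. This gives a strategy $G^k$, moving only on $[\sigma_k,\sigma_{k+1}]$, with $0\le\pi_k+G^k\le1$ and $\pi_k+G^k_T=1$ on $C_{k+1}$.

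We reinvest the proceeds from round to round. Start with $A_0=B$, $v_0=1$ and $R_0=Q_*$. Suppose that we have $A_k\in\mathcal G_k$ on which $\pi_k>0$, a bounded $\mathcal G_k$-measurable variable $v_k\ge0$, and $R_k\in\mathbb M$. Choose a constant $b_k\in(0,1]$ so small that $D_k=A_k\cap\{\pi_k\ge b_k\}$ satisfies

$$E_{R_k}[v_k;A_k\setminus D_k]\le\varepsilon_k. \tag{7}$$

Set $v_{k+1}=1_{D_k}v_k/\pi_k$ and $A_{k+1}=D_k\cap C_{k+1}$. By Lemma 12(a), $\pi_{k+1}>0$ on $A_{k+1}$. Obtain $R_{k+1}$ from $R_k$ by pasting $Q_k$ on $D_k$ at $\sigma_k$.

The events $D_k$ decrease, and $Q(D_k)\le2^{1-k}$ for all $Q\in\mathbb M$. All later $R_j$ agree with $R_k$ on $\mathcal G_k$ and off $D_k$. Hence, the $R_k$ converge in total variation to a measure $Q^\bullet$ with the same property. It is equivalent to $P_0$ because $\bigcap_kD_k$ is null, and so it belongs to $\mathbb M$.

Define

$$Y=-\sum_{k\ge0}v_{k+1}G^k,\qquad V=1_B-Y.$$

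Almost surely, only finitely many terms are nonzero, so $Y\in\mathcal X$. On $D_k$, we have $V=v_{k+1}(\pi_k+G^k)$ during $[\sigma_k,\sigma_{k+1}]$. Thus, $V\ge0$ and $V_{\sigma_k}=v_k$ on $A_k$. In particular, $E_{Q^\bullet}[v_k;D_k]\le1$.

The event $B$ is partitioned by the sets $A_k\setminus D_k$, where $V_T=v_k$, and the sets $D_k\setminus C_{k+1}$, where $V_T=V_{\sigma_{k+1}}$. On $D_k$,

$$E_{Q^\bullet}[V_{\sigma_{k+1}}1_{C_{k+1}^c}\mid\mathcal G_k]=v_k-v_{k+1}Q_k(C_{k+1}\mid\mathcal G_k)\le\varepsilon_kv_k.$$

Together with (7), this gives $E_{Q^\bullet}[V_T]\le2\sum_k\varepsilon_k=\varepsilon$.

To construct $Q^\circ$, note that $Y^*\le\kappa_k:=(b_0\cdots b_k)^{-1}$ off $D_{k+1}$. Repeat the pasting on the same sets $D_k$. For $k\ge1$, replace $Q_k$ by a measure from Lemma 12(b) with bound $2^{-k}/\exp\exp\kappa_{k+1}$. The limit $Q^\circ\in\mathbb M$ satisfies $Q^\circ(D_{k+1})\exp\exp\kappa_{k+1}\le2^{-k}$. Summing over $k$ completes the proof. □

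4.3. *Proofs of the main statements.* The measures in Lemma 13 depend on $\varepsilon$. To obtain a single pair, we start different doubling strategies on disjoint events, created by very fast bets.

PROOF OF PROPOSITION 9. Let $M_t=P_0(E_1\mid\mathcal F_t)$, which never vanishes on $E_1$. For some coordinate $i$, the time $\alpha=\inf\{t\mid S^i_t\ne S^i_0\}$ is such that

$$F=\{\alpha<\sigma_1\wedge T,\ M_\alpha>0\}\in\mathcal F_\alpha$$

is not null. Put $\rho=\inf\{t\ge\alpha\mid M_t\le M_\alpha/2\}\wedge\sigma_1\wedge T$. By right continuity, $\rho>\alpha$ on $F$.

For $n\ge1$, let $m_n=4^{n^2}$. Given $\delta_n>0$, let $\tau_n$ be the first time at which $(S^i-S^i_0)/\delta_n$ reaches $1$ or $1-m_n$. Set

$$G^n=1_F\,\delta_n^{-1}(S^i-S^i_0)^{\tau_n\wedge\rho}\in\mathcal X^b,$$

$$A_n=F\cap\{\tau_n<\rho,\ G^n_T=1-m_n\},\qquad O_n=F\cap\{\tau_n\ge\rho\}.$$

On $F$, $\tau_n\downarrow\alpha$ as $\delta_n\downarrow0$. We may therefore choose the $\delta_n$ inductively so that $Q_*(O_n)\le4^{-n}/m_n$ and $m_{n+1}\delta_{n+1}\le\delta_n$. The latter ensures that $\tau_{n+1}\le\tau_n$. Since $1-G^n$ is a nonnegative martingale, $Q(A_n)\le1/m_n$ for every $Q\in\mathbb M$.

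The events $B_n=A_n\setminus\bigcup_{j>n}A_j$ are disjoint. Moreover, $B_n\in\mathcal F_{\tau_n\wedge\sigma_1}$ and $M_{\tau_n}>0$ on $B_n$. Apply Lemma 13 to $\tau_n\wedge\sigma_1$, $B_n$ and $\varepsilon=4^{-n}/m_n$, obtaining $Y^n,Q^\circ_n,Q^\bullet_n$.

Let $Q^\circ$ coincide with $Q_n^\circ$ on $B_n$ and with $Q_*$ off $\bigcup_nB_n$, and define $Q^\bullet$ likewise. Both lie in $\mathbb M$, by pasting at the stopping time equal to $\tau_n$ on $B_n$ and to $\infty$ elsewhere. Put

$$X^n=G^n+m_nY^n\le1_F.$$

The first part of (5) holds with $c_n=1/(2m_n)$.

For the second part, $1_F-X^n_T$ equals $m_n(1-Y^n_T)$ on $B_n$. It is at most $m_n$ on $(A_n\cup O_n)\setminus B_n$, and it vanishes elsewhere. Since $O_n$ is disjoint from $A_1,\ldots,A_n$,

$$(A_n\cup O_n)\setminus B_n\subseteq\bigcup_{j>n}A_j\cup\Big(O_n\setminus\bigcup_jA_j\Big),$$

and $Q^\bullet=Q_*$ on the last set. Therefore,

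$$E_{Q^\bullet}[1_F-X^n_T]\le4^{-n}+m_n\sum_{j>n}m_j^{-1}+4^{-n}\le3\cdot4^{-n}.\qquad\square$$

PROOF OF THEOREM 3. Section 3 shows that (v) implies (i) and (iii). The implications (i) ⇒ (ii) and (iii) ⇒ (iv) are immediate. If (v) fails, then (ii) fails by Propositions 9 and 11. So does (iv): the strategy $-X^n\in\mathcal X^1$ is a $Q^\circ$-martingale, while $E_{Q^\bullet}[-X^n_T]<0$ for large $n$. □

PROOF OF COROLLARY 4. In a complete market, every martingale $N$ with $[N,S]=0$ is constant, so (v) holds.

Otherwise, take $Q_*\in\mathbb M$, and let $Z$ be the density process with respect to $Q_*$ of another measure in $\mathbb M$. If $Z$ is continuous, put $N=Z$ and $A=\langle Z\rangle$. If not, $Z$ jumps at a totally inaccessible time $\tau$. In that case, let $A$ be the $Q_*$-compensator of $1_{[\tau,\infty)}$ and put $N=1_{[\tau,\infty)}-A$.

In both cases, $[N,S]=0$, $A$ is continuous, and $N$ is nonconstant on every interval on which $A$ is. Choose $c>0$ such that $\Gamma=\{A_T\ge c\}$ is not null, and let $\rho_k=\inf\{t\mid A_t\ge c(1-2^{-k})\}$. Put $\sigma_k=\rho_k$ on $\{P_0(\Gamma\mid\mathcal F_{\rho_k})>0\}$, and $\sigma_k=\infty$ elsewhere. These times increase and are all finite on $\Gamma$. Since $S$ is constant on no interval, they satisfy Definition 2. □

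EXAMPLE 14. Let $S$ be a Brownian motion, and enlarge its filtration by finitely many independent announcements at fixed dates. The market is incomplete. However, a martingale orthogonal to $S$ moves only at those dates, so (v) holds and $\mathcal A_*$ fits every investor.

**5. Two investors with common beliefs.** We work in the Brownian market and write $\varphi_l(x)=u_l'(-x)$. If $L_1\not\subseteq L_2$, then

$$\limsup_{x\to\infty}\frac{\varphi_2(\eta x)}{\varphi_1(x)}=\infty\qquad\text{for every }\eta\in(0,1). \tag{8}$$

Indeed, if $\varphi_2(\eta x)\le C\varphi_1(x)$ for all $x\ge0$, with $C\ge1$, integration gives $\widehat u_2(x)\le\widehat u_1(Cx/\eta)$.

5.1. *Trees.* Consider a binary tree whose inner nodes are *news nodes* or *trade nodes*. Each trade node carries fixed positive transition probabilities $a,1-a$. A *weighting* assigns positive transition probabilities to the news nodes. We assume that, under every weighting, the walk from the root almost surely ends at a leaf.

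Fix $0=t_0<t_1<\cdots\uparrow T$, and resolve a node of depth $n$ on $(t_n,t_{n+1}]$. At a news node, use the sign of the increment of $B^2$. At a trade node, use the event that the increment of $B^1$ lies below its $a$-quantile.

A weighting $q$ defines a probability $Q\sim P_0$, whose density is the product of the factors $2q$ at the news nodes visited. Its density process is an integral with respect to $B^2$, so $Q\in\mathbb M$.

Suppose that a function on the nodes vanishes at the root, is unchanged across news nodes, and is preserved in mean across trade nodes. By martingale representation for $B^1$, it gives the values at the times $t_n$ of a strategy $X$. This strategy is bounded on each $[0,t_n]$ and is constant once a leaf is reached.

Our trees consist of rounds $k=0,1,\ldots$ of at most two steps each. Let $R_k$ be the event that round $k$ is reached, and $s_k$ its starting time.

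LEMMA 15. *Let $u$ satisfy* (A1), *let $Q,X$ be as above, and put $d\mu=dQ/u'(X_T)$. Suppose that $\int(1+X_T^+)\,d\mu<\infty$, that $X_T\in L^1(Q)$ with $E_Q[X_T]=0$, and that*

$$\liminf_k\int_{R_k}\widehat u(\theta X_{s_k}^-)\,d\mu=0\qquad\text{for every }\theta\in(0,1). \tag{9}$$

*Then, with $P=\mu/\mu(\Omega)$, the pair $(u,P)$ is an investor and $\widehat X_T=X_T$.*

PROOF. Assume that $u(0)=0$. Since $\widehat u(X_T^-)\le X_T^-u'(X_T)$, we have $u(X_T)\in L^1(P)$. Hence, $\Phi(u'(X_T))=u(X_T)-X_Tu'(X_T)$ is integrable, and $Q$ has finite $\Phi$-entropy.

The strategy $\theta X^{s_k}$ is bounded. Its terminal utility is at least $\theta u(X_T)$ off $R_k$, and at least $-\widehat u(\theta X_{s_k}^-)$ on $R_k$. By (9), letting $\theta\uparrow1$, we get $U(u,P)\ge E_P[u(X_T)]$.

On the other hand,

$$u(\widehat X_T)\le u(X_T)+u'(X_T)(\widehat X_T-X_T),$$

with equality only where $\widehat X_T=X_T$. The last term has nonpositive expectation, because $\widehat X$ is a $Q$-supermartingale. So equality holds almost surely. □

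5.2. *An arbitrage made of two optimal strategies.*

PROOF OF THEOREM 5(c). *The strategies.* The investors share one doubling strategy, and the news decides who carries most of its debt. Put $e_k=1/(k+2)!$ and $\eta_k=e_k-e_{k+1}$. Let $d_0=1$, and let $d_k\ge2d_{k-1}$ be specified below.

In round $k$, one investor, the *debtor*, has share $1-e_k$, and the other has share $e_k$. An investor with share $h$ has wealth $\frac12-hd_k$. Since $e_0=\frac12$, both start from zero.

The round begins with a news node, which selects the next debtor $j\in\{1,2\}$. A trade node follows. With probability $a_k=d_k/d_{k+1}$, it leads to round $k+1$. Otherwise, it leads to a leaf, where investor $j$ receives $\frac12+\xi$ and the other receives $\frac12-\xi$. Here,

$$\xi=\frac{(h-e_{k+1})d_k}{1-a_k}\in[\eta_kd_k,2d_k], \tag{10}$$

where $h$ is the current share of the investor other than $j$. Both wealths are preserved in mean, so they define strategies with $X^1_T+X^2_T=1$.

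Let $G_k^j$ be the event that the walk ends in round $k$ with next debtor $j$. Under every weighting, $R_k$ has probability $1/d_k$.

*The levels.* The function $r(z)=u_1'(\frac12+z)/u_2'(\frac12-z)$ decreases strictly from $\infty$ to $0$. Rescale $u_2$ so that $r(0)=1$. For $k\ge1$, choose $d_k$ so large that

$$r(\eta_kd_k)\le2^{-k}r(2d_{k-1}),\qquad r(-\eta_kd_k)\ge2^kr(-2d_{k-1}), \tag{11}$$

$$\eta_kd_k\ge k,\qquad\varphi_l(\eta_kd_k/2)\ge2^k,\qquad d_k\ge\widehat u_l(d_{k-1}),\qquad l=1,2. \tag{12}$$

By (8) and its counterpart with the indices exchanged, we may also require

$$\begin{aligned}\varphi_2(\eta_kd_k/2)&\ge2^k\varphi_1(d_k)&&\text{for odd }k,\\ \varphi_1(\eta_kd_k/2)&\ge2^k\varphi_2(d_k)&&\text{for even }k.\end{aligned} \tag{13}$$

*The beliefs.* At a news node of round $k$, let $r_j$ be the value of $u_1'(X^1_T)/u_2'(X^2_T)$ at the leaf following the choice $j$. Let $\bar r$ be the corresponding value for the choice made in the previous round, with $\bar r=1$ at the root. Then $r_1<\bar r<r_2$, and (10), (11) give $r_1\le2^{-k}\bar r$ and $r_2\ge2^k\bar r$.

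Define two weightings by

$$q^2(1)r_1+q^2(2)r_2=\bar r,\qquad q^1(j)=q^2(j)r_j/\bar r.$$

They satisfy $q^l(l)\le2^{-k}$ in round $k$. The ratios $q^1/q^2$ telescope, so the associated measures satisfy $dQ^1/dQ^2=u_1'(X^1_T)/u_2'(X^2_T)$. We can therefore set

$$d\mu=\frac{dQ^1}{u_1'(X^1_T)}=\frac{dQ^2}{u_2'(X^2_T)}.$$

On $G_k^j$, use the expression for the investor $3-j$, who loses at least $\eta_kd_k/2$. For $k\ge1$, this gives

$$\mu(G_k^j)\le\frac1{d_k\,\varphi_{3-j}(\eta_kd_k/2)}\le\frac{2^{-k}}{d_k},\qquad\mu(R_k)\le\frac{2^{2-k}}{d_k}. \tag{14}$$

In particular, $\int(1+|X^l_T|)\,d\mu<\infty$.

*Optimality.* We check Lemma 15 for investor 1. The proof for investor 2 is the same, with even $k$ in place of odd $k$. Let $h_k$ be investor 1's share in round $k$. The news of round $k$ determines $h_{k+1}$. For $k\ge1$, the bound on $q^1(1)$ gives

$$E_{Q^1}[h_kd_k;R_k]\le e_k+2^{1-k},\qquad E_{Q^1}[h_{k+1}d_k;R_k]\le e_{k+1}+2^{-k}. \tag{15}$$

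On the leaves of round $k$, we have $|X^1_T-\frac12|\le2(h_k+h_{k+1})d_k$. Hence, $X^1_T\in L^1(Q^1)$. Also, $E_{Q^1}[|X^1_{s_k}|;R_k]\to0$, so $E_{Q^1}[X^1_T]=0$.

For (9), note that $(X^1_{s_k})^-\le h_kd_k$, and split $R_k$ into three parts.

1. On $G_k^2$, we have $-X^1_T\ge(h_k-e_{k+1})d_k-\frac12\ge\theta h_kd_k$ for large $k$. Thus, $\widehat u_1(\theta h_kd_k)\le h_kd_k\,u_1'(X^1_T)$. By (15), this part contributes at most $e_k+2^{1-k}$.
2. On $G^1_k$, the integrand is at most $d_k\varphi_1(d_k)$. By (13) and (14), this part contributes at most $2^{-k}$ for odd $k$.
3. On $R_{k+1}$, the contribution is at most $2^{1-k}$, by (12) and (14).

So (9) holds, and $\widehat X^l_T=X^l_T$ for $P=\mu/\mu(\Omega)$.

By Lemma 6, a class fitting both investors would contain strategies with terminal values $(1-t)X^1_T+t/2$, $t\in[0,1]$. By monotone convergence, investor 1's expected utility has right derivative $\frac12E_P[u_1'(X^1_T)]>0$ at $t=0$. It therefore exceeds $U(u_1,P)$ for small $t$, a contradiction. □

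5.3. *An optimal strategy that the other investor cannot be allowed.*

PROOF OF THEOREM 5(d). Normalize so that $u_1'(1)=1$, $u_2(0)=0$ and $u_2'(0)=1$. Let $D\ge2$, $d_0=1$ and $d_k=2^kD$ for $k\ge1$.

*The strategy.* Round $k$ starts with wealth $1-d_k$. For $k\ge1$, a news node first leads either to a leaf $J_k$ or to a trade node; round $0$ consists of the trade node alone. The trade node leads to round $k+1$ with probability $d_k/d_{k+1}$, and otherwise to a leaf $G_k$ with wealth $1$. Call the resulting strategy $X$.

Any positive, strictly decreasing sequence $(m_k)$ with $m_0=1$ defines a weighting, with probability $m_k/m_{k-1}$ of passing the news node of round $k$. Its measure satisfies

$$Q(J_k)=\frac{m_{k-1}-m_k}{d_k},\qquad Q(G_k)=m_k\Big(\frac1{d_k}-\frac1{d_{k+1}}\Big).$$

*The beliefs.* By (8) and the monotonicity of $\varphi_1,\varphi_2$, there are $k_1<k_2<\cdots$ with $\varphi_2(2^{k_j-j}/12)\ge j\varphi_1(d_{k_j})$. Set $\ell_0=0$ and

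$$\gamma_i=i^{-2}+\sum_{j\ge1}2^{-j}1_{\{i=k_j\}},\qquad\ell_k=\frac1{12}\sum_{i=1}^k2^i\gamma_i,\qquad m_k=\frac1{\varphi_2(\ell_k)}.$$

Then $m_k\downarrow0$ and $\ell_k\ge2^k/(12k^2)$. The $\Delta_2$ condition gives $\varphi_2(2x)\le K\varphi_2(x)$ for all $x\ge0$. Therefore,

$$\sum_k2^{-k}\ell_k<\frac12,\qquad m_{k_j}\varphi_1(d_{k_j})\le\frac1j,\qquad m_{k-1}\varphi_2(2^k)\le Ck^C, \tag{16}$$

where $C$ depends only on $u_2$. Let $Q^1$ be the measure of $(m_k)$. Put $d\mu=dQ^1/u_1'(X_T)\le dQ^1$ and $P=\mu/\mu(\Omega)$.

*Investor* 1. We have $E_{Q^1}[1-X_T]=\sum_k(m_{k-1}-m_k)=1$. Moreover,

$$\widehat u_1(d_k-1)\,\mu(R_k)\le d_k\varphi_1(d_k-1)\Big(\mu(J_k)+\frac{m_k}{d_k}\Big)\le m_{k-1}+m_k\varphi_1(d_k).$$

This tends to zero along $(k_j)$. By Lemma 15, $(u_1,P)$ is an investor and $\widehat X^1_T=X_T$.

*Investor* 2. Define $m'_0=1$ and $m'_{k-1}-m'_k=(m_{k-1}-m_k)/\varphi_1(d_k-1)$. Then $m_k\le m_k'\le1$. The measure $Q'$ of $(m'_k)$ satisfies $dQ'/d\mu=1$ on $J_k$ and $1\le dQ'/d\mu\le\varphi_2(\ell_k)$ on $G_k$.

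The conjugate $\Phi_2$ of $u_2$ vanishes at $1$, and $\Phi_2(z)\le\ell z$ for $1\le z\le\varphi_2(\ell)$. Hence,

$$\int\Phi_2\Big(\frac{dQ'}{d\mu}\Big)d\mu\le\sum_k\frac{\ell_k}{d_k}<\frac1{2D}.$$

So $(u_2,P)$ is an investor, and the Fenchel inequality gives $D\mu(\Omega)U(u_2,P)<\frac12$. On the other hand, by (16),

$$D\int u_2(X_T/D)\,d\mu\ge\Big(1-\frac1{2D}\Big)Du_2(1/D)-\sum_{k\ge1}\frac{Ck^C}{\varphi_1(2^kD-1)}.$$

By (2), the right-hand side tends to $1$ as $D\to\infty$. For large $D$, we thus have $E_P[u_2(\widehat X^1_T/D)]>U(u_2,P)$.

By Lemma 6 and convexity, any class fitting investor 1 contains a strategy with terminal value $\widehat X^1_T/D$. It cannot fit investor 2. □

**6. Comparison with existing literature.**

6.1. *Dependence on the martingale measure.* Harrison and Pliska [12] defined admissibility by the martingale property under a reference measure. Delbaen and Schachermayer [10] showed that property (iv) can fail, and that it fails in many incomplete markets. Theirs is the closest earlier result. The idea behind Lemma 13, a doubling strategy interrupted by unhedgeable news, goes back to their example. Theorem 3 gives the exact condition for this phenomenon, in an arbitrary filtration, and shows that it is the only obstruction to a universal class.

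6.2. *Dependence on the investor.* Utility-dependent super-replication prices for unbounded claims were introduced in [4], and [6] controls losses by processes that are martingales under a given family of pricing measures. These works, like [2, 3, 5, 16, 18, 20], construct particular classes. The negative statements of Theorems 3 and 5 concern all classes.

For exponential utility, a change of beliefs is the same as a random endowment [8]. So (ii) can also be read as a statement about investors who share $P_0$ and differ in their unbounded endowments.

The trees of Section 5 use the bi-martingale structure of Aumann and Hart [1]: the wealths and the likelihood ratio move in turn. A condition such as (9) is needed because the first-order condition alone does not imply optimality; see [7].

**7. Which class?** By Lemma 6, the cone $\mathcal A(L)$ serves all investors whose Orlicz space is $L$, even if their beliefs differ. When $P$ is fixed and the risk premium is bounded, the dependence on the utility also disappears. The argument is a weighted norm inequality of the kind used in [9].

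PROPOSITION 16. *Fix $P\sim P_0$. Suppose that the density process $Z$ of some $Q^0\in\mathbb M$ with respect to $P$ satisfies $E_P[(Z_T/Z_t)^q\mid\mathcal F_t]\le C_q$ for all $t$ and all $q\in(1,\infty)$. Then the cone of strategies that are $Q^0$-supermartingales fits every investor with beliefs $P$.*

PROOF. Let $L=L^{\widehat u}(P)$. By (2), $L\subseteq L^p(P)\subseteq L^1(Q^0)$, so $\widehat X$ is in the cone by Lemma 6.

Let $X$ be in the cone, with $g=X_T^-$ satisfying $E_P[\widehat u(g)]<\infty$. Fix $r\in(1,p)$. Hölder's inequality gives $X^-\le CV$, where $V_t=E_P[g^r\mid\mathcal F_t]^{1/r}$. By Doob's inequality,

$$P(V^*>2s)\le s^{-r}E_P[g^r;g>s].$$

By (2), $(s^{-r}\widehat u(s))'\ge(1-r/p)s^{-r}\varphi(s)$ for $s\ge x_0$. Integrating the last display against $\varphi(s)\,ds$ over $s\ge x_0$ therefore gives $E_P[\widehat u(V^*/2)]<\infty$. So $X$ is bounded below by an element of $L\subseteq L^1(\widehat Q)$, and is a $\widehat Q$-supermartingale. Now apply (3). □

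REMARK 17. The hypothesis holds for the minimal martingale measure when the mean-variance tradeoff is bounded. Theorem 5 shows that some hypothesis on $P$ is necessary. Theorem 3 shows that, in a persistently incomplete market, the class must still change with the beliefs.

## APPENDIX

The first result is due to Schachermayer [19, 20]. For the present form, see also [16], Section 1.

THEOREM 18. *Under* (A1), *the finiteness of $E_P[\Phi(\lambda\,dQ/dP)]$ does not depend on $\lambda>0$. For every investor $(u,P)$, there are $\widehat X\in\mathcal X$, $\widehat Q\in\mathbb M$ and $y>0$ such that*

$$u'(\widehat X_T)=y\frac{d\widehat Q}{dP},\qquad E_P[u(\widehat X_T)]=U(u,P)=E_P\Big[\Phi\Big(y\frac{d\widehat Q}{dP}\Big)\Big]<\infty.$$

*The strategy $\widehat X$ is a $\widehat Q$-martingale, and a supermartingale under every $Q\in\mathbb M$ with finite $\Phi$-entropy.*

The second is the optional decomposition theorem [14].

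THEOREM 19. *For bounded $f\ge0$, there is a càdlàg process $\Pi$ with $\Pi_\sigma=\operatorname*{ess\,sup}_{Q\in\mathbb M}E_Q[f\mid\mathcal F_\sigma]$ for all stopping times $\sigma$. It has the form $\Pi=\Pi_0+X-A$, with $X\in\mathcal X$ and $A$ increasing.*

The third is a case of the multiplicative decomposition in [13], Theorem II.8.21.

THEOREM 20. *Let $V$ be a submartingale bounded below by a positive constant, with Doob–Meyer decomposition $V=1+M+A$. Then $Z=\mathcal E\big((V_-+\Delta A)^{-1}\cdot M\big)$ is a positive local martingale, and $V/Z$ is predictable and increasing. In particular, $Z\le V$.*

## REFERENCES

[1] AUMANN, R. J. and HART, S. (1986). Bi-convexity and bi-martingales. *Israel J. Math.* **54** 159–180.

[2] BIAGINI, S. and ČERNÝ, A. (2011). Admissible strategies in semimartingale portfolio selection. *SIAM J. Control Optim.* **49** 42–72.

[3] BIAGINI, S. and ČERNÝ, A. (2020). Convex duality and Orlicz spaces in expected utility maximization. *Math. Finance* **30** 85–127.

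[4] BIAGINI, S. and FRITTELLI, M. (2004). On the super replication price of unbounded claims. *Ann. Appl. Probab.* **14** 1970–1991.

[5] BIAGINI, S. and FRITTELLI, M. (2008). A unified framework for utility maximization problems: An Orlicz space approach. *Ann. Appl. Probab.* **18** 929–966.

[6] BIAGINI, S. and SÎRBU, M. (2012). A note on admissibility when the credit line is infinite. *Stochastics* **84** 157–169.

[7] ČERNÝ, A. and KALLSEN, J. (2008). A counterexample concerning the variance-optimal martingale measure. *Math. Finance* **18** 305–316.

[8] DELBAEN, F., GRANDITS, P., RHEINLÄNDER, T., SAMPERI, D., SCHWEIZER, M. and STRICKER, C. (2002). Exponential hedging and entropic penalties. *Math. Finance* **12** 99–123.

[9] DELBAEN, F., MONAT, P., SCHACHERMAYER, W., SCHWEIZER, M. and STRICKER, C. (1997). Weighted norm inequalities and hedging in incomplete markets. *Finance and Stochastics* **1** 181–227.

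[10] DELBAEN, F. and SCHACHERMAYER, W. (1998). A simple counterexample to several problems in the theory of asset pricing. *Math. Finance* **8** 1–11.

[11] HARRISON, J. M. and KREPS, D. M. (1979). Martingales and arbitrage in multiperiod securities markets. *J. Econom. Theory* **20** 381–408.

[12] HARRISON, J. M. and PLISKA, S. R. (1981). Martingales and stochastic integrals in the theory of continuous trading. *Stochastic Process. Appl.* **11** 215–260.

[13] JACOD, J. and SHIRYAEV, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, Berlin.

[14] KRAMKOV, D. (1996). Optional decomposition of supermartingales and hedging contingent claims in incomplete security markets. *Probab. Theory Related Fields* **105** 459–479.

[15] KRAMKOV, D. and SCHACHERMAYER, W. (1999). The asymptotic elasticity of utility functions and optimal investment in incomplete markets. *Ann. Appl. Probab.* **9** 904–950.

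[16] OWEN, M. P. and ŽITKOVIĆ, G. (2009). Optimal investment with an unbounded random endowment and utility-based pricing. *Math. Finance* **19** 129–159.

[17] RAO, M. M. and REN, Z. D. (1991). *Theory of Orlicz Spaces*. Dekker, New York.

[18] RÁSONYI, M. (2018). On utility maximization without passing by the dual problem. *Stochastics* **90** 955–971.

[19] SCHACHERMAYER, W. (2001). Optimal investment in incomplete markets when wealth may become negative. *Ann. Appl. Probab.* **11** 694–734.

[20] SCHACHERMAYER, W. (2003). A super-martingale property of the optimal portfolio process. *Finance and Stochastics* **7** 433–456.
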